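\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ini}{\mathsf i}
\newcommand{\ter}{\mathsf t}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform factor codes]{Uniform factor codes and fibre-mixing factor codes between shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a mixing shift of finite type factors onto one of smaller entropy by a code which carries the measure of maximal entropy to the measure of maximal entropy. The answer is a condition on dimension modules and traces. Whenever it holds, the code can be chosen constant-class-to-one of class degree one. In particular, a mixing shift of finite type of entropy $\log\lambda$ has such a code onto the full $k$-shift if and only if $\lambda/k$ is an algebraic integer, generalising a result of Marcus.
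\end{abstract}
\maketitle

\section{Introduction}

A factor code between mixing shifts of finite type of equal entropy is finite-to-one, and it carries the measure of maximal entropy of its domain to that of its image. The existence of such codes is governed by algebra. Marcus showed that entropy $\log k$ suffices for a factor code onto the full $k$-shift \cite{Mar}. Ashley proved that a right closing factor code exists exactly when the periodic points allow it and the dimension module of the target is a quotient of that of the domain \cite{Ash}. For a general finite-to-one code, the module of the target must be a quotient of a closed submodule \cite{KMT}, and the converse is the subject of a conjecture of Boyle \cite{Boy08}.

When the entropy drops, periodic points are the only obstruction to a factor code \cite{Boy83}. The code can even be made Markovian \cite{BT} or open \cite{Jun}. These constructions do not control the image of the measure of maximal entropy. A code which does carry it to the measure of maximal entropy is called \emph{uniform}. Uniform codes were studied by Boyle and Tuncel \cite{BT}, and they are the codes with a constant compensation function \cite{Wal,BP}. For them the algebra returns. For example, the ratio of the two Perron eigenvalues must be an algebraic integer, a constraint which to our knowledge goes back to \cite{BT}.

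The fibres of an infinite-to-one code are described by the transition classes of Allahbakhshi and Quas \cite{AQ}. Allahbakhshi, Hong and Jung used them to define class-closing and constant-class-to-one codes, and extended to these the structure theory of closing codes \cite{AHJ}. The most regular case is that of a \emph{fibre-mixing} code, which has one class over every point. Such a code sends Gibbs measures of H\"older potentials to Gibbs measures \cite{Yoo,Pir}. The paper \cite{AHJ} does not treat existence, which is the other half of the theory of closing codes.

In this paper we solve the existence problem for uniform codes between mixing shifts of finite type of unequal entropy. Let $\mu>1$ be the ratio of the Perron eigenvalues. A uniform code exists if and only if the dimension module of the target, tensored with a rank one module for $\mu$, is a subquotient of that of the domain, and certain traces vanish (see Theorem~\ref{thm:main}). The trace conditions are empty if the target has a fixed point. Whenever a uniform code exists, there is one which is also fibre-mixing, and hence bi-class-closing. Our proof uses $\mu>1$ throughout and does not settle the equal entropy problem.

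In \S3 we state the theorem and prove that the condition is necessary, by an argument in the spirit of \cite{KMT}. In \S4 we lift the given subquotient to a representation of the graph of the target, keeping control of its growth along every path. In \S5 and \S6 we realise this representation by a labelling of the domain. Markers and polynomial matrices are used there in the familiar way \cite{Kri,Boy83,Ash}. The new point is that the labels can be distributed so that an exact balance equation holds at every vertex. We end with the case of full shifts (see Corollary~\ref{cor:full}) and with the existence of fibre-mixing codes which need not be uniform (see Proposition~\ref{prop:mixing}).

\section{Backgrounds}

We refer to \cite{LM} for the standard notions. Throughout, $A$ and $B$ are primitive nonnegative integer matrices, with graphs $G$ and $H$ and edge shifts $X$ and $Y$. Their Perron eigenvalues are $\lambda>\beta$, and $\mu=\lambda/\beta$. Fix $n_0\ge1$ with $B^n>0$ for $n\ge n_0$. For these $n$ the entries of $B^n$ are comparable to $\beta^n$. A path $w$ has length $|w|$, initial vertex $\ini(w)$ and terminal vertex $\ter(w)$. A \emph{ray} is a right infinite path, and $\sigma$ is the shift. Matrices act on row vectors.

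The measure of maximal entropy $\nu_X$ gives the cylinder of a path $w$ the mass $l_{\ini(w)}r_{\ter(w)}\lambda^{-|w|}$, where $l$ and $r$ are left and right Perron vectors with $lr=1$. A code $\pi:X\to Y$ is \emph{uniform} if $\pi\nu_X=\nu_Y$. Such a code is onto. A factor code $\pi$ is \emph{fibre-mixing} if, whenever $\pi(x)=\pi(x')$ and $n\in\Z$, some point of the same fibre agrees with $x$ on $(-\infty,n]$ and is right asymptotic to $x'$. In the terms of \cite{AHJ}, $\pi$ is constant-class-to-one of class degree one.

The \emph{dimension module} of a $k\times k$ integer matrix $T$ is
\[ D(T)=\Z[z]^k/\Z[z]^k(I-zT). \]
It is the direct limit of $\Z^k$ under $T$. Its elements have the form $z^nx$ with $x\in\Z^k$, and $z^nx=0$ exactly when $xT^j=0$ for some $j$. The element $z$ acts invertibly, and the trace of $z^{-n}$ on $D(T)\otimes\Q$ is $\tr T^n$. Submodules are taken over $\Z[z^{\pm1}]$. A torsion-free quotient of $D(T)$ is again a dimension module, namely that of the map induced by $T$ on the image of $\Z^k$. The module $D(A)$ is a conjugacy invariant of $X$.

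Let $q_n(Z)$ be the number of points of least period $n$ in a shift space $Z$. We use Krieger's theorem \cite{Kri}: $Z$ embeds in a mixing shift of finite type $Z'$ if $Z$ has smaller entropy and $q_n(Z)\le q_n(Z')$ for all $n$.

\section{Uniform factor codes and dimension modules}

The main result of the paper is the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be as above. The following are equivalent:
\begin{enumerate}
\item There is a uniform factor code from $X$ onto $Y$.
\item There is a uniform fibre-mixing factor code from $X$ onto $Y$.
\item The number $\mu$ is an algebraic integer, and there are an integer matrix $M$ whose characteristic polynomial is the minimal polynomial of $\mu$, and submodules $D_1\subset D_2\subset D(A)$, such that
\begin{enumerate}
\item $D_2/D_1\cong D(B\otimes M)$ and $D(A)/D_2$ is torsion-free;
\item whenever $\tr B^n=0$, both $\tr A^n$ and the trace of $z^{-n}$ on $(D(A)/D_2)\otimes\Q$ are zero.
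\end{enumerate}
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). We prove (1)$\implies$(3) here and (3)$\implies$(2) in \S\S4--6.

\begin{definition}
A \emph{representation} $N$ of $H$ consists of a finitely generated free abelian group $N_I$ for each vertex $I$, and a homomorphism $N_e:N_{\ini(e)}\to N_{\ter(e)}$ for each edge $e$. For a path $w$, let $N_w$ be the product of the $N_e$ along $w$. The \emph{total matrix} is $\sum_eN_e$, acting on $\bigoplus_IN_I$. We also write $N$ for this direct sum. Representations over a field are defined likewise.
\end{definition}

\begin{proof}[Proof of (1)$\implies$(3)]
After recoding $X$, the code is induced by a graph homomorphism $G\to H$. Let $V_I$ be the free abelian group on the vertices above $I$, and let $V_e$ count the edges above $e$. This is a representation $V$ with total matrix $A$. Restrict the Perron vectors of $A$ to the vertices above $I$, and divide them by the $I$th entries of the Perron vectors of $B$. By uniformity the resulting vectors satisfy
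\[ l_{\ini(w)}V_w\,r_{\ter(w)}=\mu^{|w|} \]
for every nonempty path $w$. The vectors $l_{\ini(w)}V_w$ span a complex subrepresentation. Pairing with the $r_I$ maps it onto the simple representation $S_\mu$ which has $\mathbb C$ at each vertex and multiplication by $\mu$ on each edge.

Let $S$ be the rational representation with $\Q(\mu)$ at each vertex and multiplication by $\mu$ on each edge. A subrepresentation $U$ of $S$ satisfies $\mu^nU_I\subset U_{I'}$ for all $I,I'$ and all $n\ge n_0$. Hence $S$ is simple. Its complexification contains $S_\mu$. Simple rational representations have semisimple complexifications, and $\operatorname{Hom}$ commutes with extension of scalars. So two of them are isomorphic as soon as their complexifications share a composition factor. It follows that $S$ is a composition factor of $V\otimes\Q$.

Intersecting with $V$, we get subrepresentations $V^1\subset V^2\subset V$ such that $V/V^2$ is torsion-free and $V^2/V^1$ is a family of lattices $\Lambda_I\subset\Q(\mu)$, with edges acting by $\mu$. Since $\mu^{n_0}\Lambda_I\subset\Lambda_I$, the number $\mu$ is an algebraic integer. So $\Lambda=\sum_I\Z[\mu]\Lambda_I$ is a lattice, and $\mu^{n_0}\Lambda\subset\Lambda_I\subset\Lambda$ for all $I$. Let $M$ be the matrix of $\mu$ on $\Lambda$. Then $(B\otimes M)^{n_0}$ maps $\bigoplus_I\Lambda$ into $\bigoplus_I\Lambda_I$, so these two groups have the same direct limit. The direct limits $D_i$ of the $V^i$ therefore satisfy (a).

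If $H$ has no closed path of length $n$, then the $n$th power of the total matrix of any representation has zero diagonal blocks. Applied to $V$ and $V/V^2$, this gives (b).
\end{proof}

\section{Representations with a given dimension module}

From now until the end of the proof, assume (3). The aim of this section is the following proposition.

\begin{proposition}\label{prop:model}
There is a representation $N$ of $H$, with total matrix $T$, such that $D(T)\cong D(A)/D_1$ and the following holds. There are nonzero vectors $\omega_I\in N_I\otimes\R$ with $\omega_{\ini(e)}N_e=\mu\,\omega_{\ter(e)}$, and a number $\kappa\in(1,\mu)$, such that the maps induced by $N_w$ modulo the lines $\R\omega_I$ have norm $O(\kappa^{|w|})$.
\end{proposition}

We present representations by matrices of paths. Let a finite set of indices $k$ be given, each with a vertex $I(k)$ of $H$. A \emph{path matrix} $P$ has as its entry $P_{kk'}$ a finite integer combination of nonempty paths from $I(k)$ to $I(k')$. Paths are multiplied by concatenation, and $P(w)$ denotes the matrix of coefficients of $w$. The matrix $P^{\ab}$ over $\Z[z]$ is obtained by replacing each $w$ with $z^{|w|}$.

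\begin{lemma}\label{lem:lift}
Let $A'$ be an integer matrix of spectral radius less than $\lambda$, with $\tr A'^n=0$ whenever $\tr B^n=0$. Then there is a path matrix $P'$ such that the cokernel of $I-P'^{\ab}$ is $D(A')$, and $(I-P')^{-1}(w)=O(\kappa^{|w|})$ for some $\kappa\in(1,\mu)$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(1,\mu)$ with $\kappa\beta$ greater than the spectral radius of $A'$. Let $\mathcal O$ be the Banach algebra of real series $\sum c_nz^n$ with $\sum|c_n|(\kappa\beta)^{-n}<\infty$. The matrix $Q=I-zA'$ is invertible over $\mathcal O$.

Write $\det Q=\prod_n(1-z^n)^{o_n}$ as a formal series, with $o_n\in\Z$. Then $\tr A'^n=\sum_{d\mid n}d\,o_d$, so by induction $o_n=0$ whenever $\tr B^n=0$. Let $\Delta$ be a diagonal matrix with $|o_n|$ entries $(1-z^n)^{\operatorname{sign}o_n}$ for each $n<n_0$. Add identity blocks to $\Delta$ and $Q$ to make their sizes equal. Over $\Z[z]/(z^{n_0})$, the matrix $\Delta Q^{-1}$ has determinant $1$ and is congruent to $I$ modulo $z$. By Gaussian elimination and Whitehead's lemma it is a product of elementary matrices. Lift this product to a matrix $E$ over $\Z[z]$. Then $Q'=EQ$ has cokernel $D(A')$, is invertible over $\mathcal O$, and is congruent to $\Delta$ modulo $z^{n_0}$.

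If $\Delta_{kk}=(1-z^n)^{\pm1}$, choose a closed path $\gamma_k$ of length $n$ in $H$ and let $I(k)=\ini(\gamma_k)$. Choose the other $I(k)$ arbitrarily. Let $\mathcal W$ be the Banach algebra of matrices $U$ whose entry $U_{kk'}$ is a real series in the paths from $I(k)$ to $I(k')$, empty paths included, with
\[ \|U\|=\sum_{n\ge0}\kappa^{-n}\max_{|w|=n}|U(w)|<\infty. \]
The map $U\mapsto U^{\ab}$ is a continuous homomorphism into the matrices over $\mathcal O$. On matrices divisible by $z^{n_0}$ it has a bounded linear right inverse: in the entry $(k,k')$, replace $z^n$ by the average of the paths of length $n$ from $I(k)$ to $I(k')$.

Put $Z=\Delta^{-1}Q'$. The matrices $Z(sz)$, $0\le s\le1$, form a continuous path of invertible matrices over $\mathcal O$, all congruent to $I$ modulo $z^{n_0}$. So $Z$ is a finite product of matrices $I+Z_i$, with $Z_i$ divisible by $z^{n_0}$ and as small as we wish. Each factor lifts to an invertible element of $\mathcal W$ by the right inverse above. The matrix $\Delta$ lifts to the invertible diagonal matrix with entries $(1-\gamma_k)^{\pm1}$ and $1$. Thus $Q'=U^{\ab}$ for an invertible $U\in\mathcal W$ with constant term $I$ and integer coefficients in degrees below $n_0$.

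Now round the degrees $n=n_0,n_0+1,\dots$ in turn. In each entry, the coefficients of degree $n$ add up to a coefficient of $Q'$, which is an integer. So there is a homogeneous $c_n\in\mathcal W$ of degree $n$, with coefficients in $(-1,1)$ and $c_n^{\ab}=0$, such that $U\exp(c_n)$ has integer coefficients in degrees up to $n$. Replace $U$ by this product, which does not change $U^{\ab}$. Since $\kappa>1$ we have $\sum\|c_n\|<\infty$. Hence the process converges to an invertible element of $\mathcal W$ with integer coefficients which lifts $Q'$. Its truncation at a sufficiently high degree is still invertible and still lifts $Q'$. This truncation is the required $I-P'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Write $D(A)/D_2=D(A')$. The eigenvalue $\lambda$ of $A$ is simple and strictly dominant, and it occurs in $B\otimes M$. So $A'$ has spectral radius less than $\lambda$, and the other eigenvalues of $M$ have modulus less than $\mu$. Take $P'$ from Lemma~\ref{lem:lift}. (If $D_2=D(A)$, its index set is empty.)

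Lift the generators of the cokernel of $I-P'^{\ab}$ to elements $g_k\in D(A)/D_1$. The element $g_k-\sum_{k'}P'^{\ab}_{kk'}g_{k'}$ lies in $D_2/D_1\cong D(B\otimes M)$. Write it as $z^j(x_{k,I})_I$ with $j\ge n_0$ and $x_{k,I}\in\Z^d$, where $d$ is the size of $M$. Choose a path $w_{k,I}$ of length $j$ from $I(k)$ to $I$. Add $d$ new indices over each vertex $I$, and let
\[ P=\begin{pmatrix}P'&P''\\0&\sum_e e\,M\end{pmatrix}. \]
Here $e\,M$ occupies the block $(\ini(e),\ter(e))$, and the block $(k,I)$ of $P''$ is $w_{k,I}\,x_{k,I}$. By the five lemma, the natural map from the cokernel of $I-P^{\ab}$ to $D(A)/D_1$ is an isomorphism.

Let $N_I$ have as a basis the pairs $(w,k)$, where $w$ is a path from $I$ to $I(k)$ shorter than the longest path in $P$. Put $(ew,k)N_e=(w,k)$, put $(e'w,k)N_e=0$ for $e'\ne e$, and put
\[ (\emptyset,k)N_e=\sum_{w,k'}P_{kk'}(ew)\,(w,k'). \]
In $D(T)$ we have $(w,k)=z^{|w|}(\emptyset,k)$. Eliminating these generators identifies $D(T)$ with the cokernel of $I-P^{\ab}$.

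The pairs $(\emptyset,k)$ with $k$ new span a subrepresentation on which each edge acts by $M$. Let $\omega_I$ be the copy at $I$ of a fixed left eigenvector of $M$ for $\mu$. The quotient by the lines $\R\omega_I$ has a filtration with three factors. On the first, $N_w$ has eigenvalues the $|w|$th powers of the other eigenvalues of $M$. The second, spanned by the remaining pairs with $k$ new, is annihilated by long paths. On the third, the entries of $N_w$ are sums of boundedly many terms, each a bounded multiple of an entry of $(I-P')^{-1}(w')$ with $w'$ a subword of $w$. Each factor thus has growth rate less than $\mu$, and so has the quotient.
\end{proof}

We draw two consequences, dropping the subscript of $\omega_I$ when it is clear. First, write $xN_{y|_{[1,n]}}=\mu^nc_n\omega+x_n$ along a ray $y$, with $x_n$ in a fixed complement of $\R\omega$. Then $x_n=O(\kappa^n|x|)$ and $c_{n+1}-c_n=O((\kappa/\mu)^n|x|)$. So $\eta_y(x)=\lim c_n$ exists. These linear functionals are uniformly bounded, $\eta_y(\omega)=1$, and for $w=y|_{[1,n]}$ we have
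\begin{equation}\label{eq:eta}
xN_w=\mu^n\eta_y(x)\,\omega+O(\kappa^n|x|),\qquad \eta_y(x)=\mu^{-n}\eta_{\sigma^ny}(xN_w).
\end{equation}

Second, the nonzero spectrum of $T$ is part of that of $A$. If $(b_I)$ is a left Perron vector of $B$, then $\Omega=(b_I\omega_I)$ satisfies $\Omega T=\lambda\Omega$. Write $x=m(x)\Omega+x^\perp$, with $x^\perp$ in the complementary $T$-invariant subspace. The numbers $r_I=m(\omega_I)$ form a positive right Perron vector of $B$. Fix
\[ \kappa\beta<\rho<\lambda_2<\lambda_1<\lambda, \]
with $\rho$ greater than the moduli of the other eigenvalues of $A$. Then $x^\perp T^n=O(\rho^n|x^\perp|)$.

\section{Types, arrays and markers}

Fix a vertex $v$ of $G$, and let $\mathbf e_J$ be the unit vector of a vertex $J$. After composing with a power of $z$, the surjection $D(A)\to D(T)$ is induced by an integer matrix $\Theta$ with $A\Theta=\Theta T$. The numbers $m(\mathbf e_J\Theta)$ form a nonzero right eigenvector of $A$ for $\lambda$. Changing the sign of $\Theta$ if needed, they are positive. Put
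\[ a=\mathbf e_v\Theta=(a_I)_I,\qquad R=m(a). \]
Given $\eps>0$, we replace $\Theta$ by $\Theta T^j$ with $j$ large, so that $|a^\perp|\le\eps R$ and $R$ is as large as we like.

The order of choices matters. The letters $C,c$ and the symbol $O(\cdot)$ stand for positive constants depending only on $A,B,N,v,\rho,\lambda_1,\lambda_2$. The number $\eps$ is chosen first, small in terms of these constants. Then come $\Theta$ and the types of Lemma~\ref{lem:types}. The letter $K$ stands for constants which may depend on these choices too, but on no later ones.

\begin{lemma}\label{lem:types}
There is a finite set of \emph{types} $s$, each with a vertex $I(s)$ of $H$ and a vector $h_s\in N_{I(s)}$, with the following properties.
\begin{enumerate}
\item The vectors $h_s$ with $I(s)=I$ generate $N_I$ and add up to $a_I$.
\item $|h_s|\le CR$ and $m(h_s)>0$, and $\eta_y(h_s)\ge cR$ for all rays $y$ from $I(s)$.
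\item The map $(t_s)_{I(s)=I}\mapsto\sum t_sh_s$ has a real linear right inverse $\Phi_I$ of norm at most $C/R$.
\item For some $j$, the paths of length $j$ from $v$ can be partitioned into nonempty sets $\Gamma_s$ with $\sum_{\gamma\in\Gamma_s}\mathbf e_{\ter(\gamma)}\Theta=h_sT^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be a basis of $N_I$, and let $h\in N_I$ be nearest to $a_I/(2d+2)$. Put $p=\lfloor c_0R\rfloor$ for a small constant $c_0$. Take the vectors $h$, $h+u_i$, $h+pu_i$, and one more which makes the sum $a_I$. Each of them is $Rb_I\omega/(2d+2)$, up to an error bounded by $(c_0+\eps)R+1$ times a constant independent of $c_0$. This gives (1) and (2). Writing $u_i=((h+pu_i)-h)/p$ gives (3).

Since $\Theta$ induces a surjection, $\mathbf e_v$ is a sum of elements $g_s\in D(A)$ with images $h_s$. For large $j$ we have $g_s=z^jp_s$ with integer vectors $p_s$ satisfying $\sum_sp_s=\mathbf e_vA^j$ and $p_s\Theta=h_sT^j$. As $m(h_s)>0$, each $p_s$ pairs positively with the right Perron vector of $A$. So $p_s>0$ once $j$ is large enough. Let $\Gamma_s$ contain $p_s(J)$ of the paths ending at $J$.
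\end{proof}

\begin{definition}
An \emph{array} $x$ of depth $n$ at $I$ assigns a vector $x(w)\in N_{\ter(w)}\otimes\R$ to each path $w$ of length $n$ from $I$. Put $\Sigma x=\sum_wx(w)\in N\otimes\R$ and $\|x\|=\max_w|x(w)|$. The \emph{extension} of $x$ is the array $x^+(we)=x(w)N_e$. If $w'$ is a path ending at $I$, then $w'\cdot x$ is the array at $\ini(w')$ which takes the value $x(w)$ on $w'w$, and $0$ on paths not beginning with $w'$.
\end{definition}

Note that $\Sigma x^+=(\Sigma x)T$. We regard $h_s$ as an array of depth $0$.

\begin{lemma}\label{lem:fill}
Let $x$ be an array of depth $n\ge n_0$.
\begin{enumerate}
\item For every $b\in N$ there is an integer array $x'$ with $\Sigma x'=b$ and $\|x'-x\|\le C(\beta^{-n}|b-\Sigma x|+1)$.
\item There are constants $c$ and $K$ with the following property. Suppose that $x$ is an integer array, that $\Sigma x=fa$ for a positive integer $f$, and that each $w$ has a number $g(w)\ge K$ with $|x(w)-g(w)\omega|\le c\,g(w)$. Then there are positive integers $t(w,s)$, for $I(s)=\ter(w)$, such that
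\[ \sum_st(w,s)h_s=x(w)\quad\text{for each }w,\qquad\sum_wt(w,s)=f\quad\text{for each }s. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We treat separately the paths ending at each vertex $I$, listed in some order. For (1), spread the $I$th component of $b-\Sigma x$ evenly over these paths, round the partial sums, and take differences.

For (2), let $g_I=\sum g(w)$. Then $|fa_I-g_I\omega|\le cg_I$, so $f$ is comparable to $g_I/R$. The vectors
\[ \bar t(w)=\frac{fg(w)}{g_I}(1,\dots,1)+\Phi_I\Bigl(x(w)-\frac{fg(w)}{g_I}a_I\Bigr) \]
form a real solution. The argument of $\Phi_I$ has norm at most $2cg(w)$. So if $c$ is small, all entries of $\bar t(w)$ exceed a constant multiple of $g(w)/R$.

Since the $h_s$ generate $N_I$, every real solution of an equation $\sum t_sh_s=b$ with $b\in N_I$ lies within a fixed distance of an integer solution. Round the partial sums of the $\bar t(w)$ in this way, keeping the last one, which is $(f,\dots,f)$. The differences are integer solutions within a fixed distance of the $\bar t(w)$. They are positive if $K$ is large.
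\end{proof}

We turn to markers. Let $\xi$ and $\zeta$ be distinct first return loops at $v$. Put $\alpha=\xi^q\zeta^q$ with $q\ge3$, and let $\ell=|\alpha|>\max(j,n_0)$. Two occurrences of $\alpha$ cannot overlap. Call a path \emph{free} if $\alpha$ does not occur in it, and let $X_0\subset X$ consist of the free points.

The shift of finite type $X_0$ is mixing. Indeed, a block of $X_0$ extends to a free path from $v$ to $v$: on each side follow a point of $X_0$ until it meets $v$, or, if it never does, follow it for more than $\ell$ edges and then take a shortest connection with $v$. Two free paths from $v$ to $v$ can be joined freely by $\xi\zeta\gamma\xi\zeta$, for any first return loop $\gamma$. The lengths of these loops have greatest common divisor $1$. Let $\log\lambda_0<\log\lambda$ be the entropy of $X_0$. It is also the growth rate of the free paths.

A \emph{return} of type $s$ is a path which begins with a member of $\Gamma_s$ and contains $\alpha$ only as a suffix. Let $f_n=f_n(s)$ be the number of these of length $n$. For $n\ge j$, let the vector $p_n$ count, by terminal vertex, the free paths of length $n$ beginning with a member of $\Gamma_s$. Put $a_n=a_n(s)=p_n\Theta$ and $m_n=m(a_n)$. (The index $n$ distinguishes these from the components $a_I$.) Then $a_j=h_sT^j$ and
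\begin{equation}\label{eq:rec}
p_n=p_{n-1}A-f_n\mathbf e_v,\qquad a_n=a_{n-1}T-f_na,\qquad m_n=\lambda m_{n-1}-Rf_n.
\end{equation}
Fix an integer $C_1\ge3$ with $\lambda_1^{1-1/C_1}>\lambda_2$, and put $\ell_1=C_1\ell$.

\begin{lemma}\label{lem:count}
If $\ell$ is large, then $\lambda_0\ge\lambda_1$, and for every type and all $n\ge n'\ge\ell_1$,
\[ f_n\ge\lambda_2^n,\qquad f_n\ge c\lambda_1^{n-n'}f_{n'},\qquad f_{n+1}\le Cf_n,\qquad|a_n^\perp|\le C\eps Rf_n. \]
\end{lemma}

\begin{proof}
We have $f_n=0$ for $n<\ell$, and $f_n\le K$ for $n<\ell+j$. For $n\ge\ell+j$ we have $f_n=p_{n-\ell}(v)$, so $Rf_n\le m_{n-\ell}$. We show by induction that $m_n\ge\lambda_1m_{n-1}$ for $n>j$. If this holds below $n$, the bounds just given yield $Rf_n\le K\lambda_1^{-\ell}m_{n-1}$. For large $\ell$, \eqref{eq:rec} then completes the step. In particular $\lambda_0\ge\lambda_1$.

By \eqref{eq:rec}, the component of $p_n$ complementary to the Perron vector of $A$ has norm at most
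\[ K\rho^n+C\sum_{i\le n}f_i\rho^{n-i}\le K\bigl((\rho/\lambda_1)^n+\lambda_1^{-\ell}\bigr)m_n. \]
The Perron component has $v$th entry $c\,m_n/R$. Hence for large $\ell$ and $n\ge2\ell$,
\[ c\,m_{n-\ell}\le Rf_n\le m_{n-\ell}. \]
Together with $\lambda_1m_{n-1}\le m_n\le\lambda m_{n-1}$, this gives the first three estimates.

Finally, $a_n^\perp=h_s^\perp T^n-\sum_{i\le n}f_ia^\perp T^{n-i}$. The first term and the terms with $i<\ell+j$ contribute at most $K\rho^n\le\eps Rf_n$. The others contribute at most $C\eps\sum_im_{i-\ell}\rho^{n-i}\le C\eps m_{n-\ell}\le C\eps Rf_n$.
\end{proof}

\begin{lemma}\label{lem:phi}
There is a code $\phi:X_0\to Y$, induced by a homomorphism from a higher block graph $G_0$ of $X_0$ to $H$, such that the number of paths of $G_0$ above a path $w$ is at most a constant times $\kappa_0^{|w|}$, for some $\kappa_0<\mu$.
\end{lemma}

\begin{proof}
Take a mixing edge shift $W$ with entropy strictly between $\max(0,\log(\lambda_0/\beta))$ and $\log\mu$. Then $q_n(X_0)\le q_n(Y\times W)$ for all but finitely many $n$. Attach to the graph of $W$ enough new cycles that $q_n(X_0)\le q_n(W)$ for the exceptional $n$. If the connecting paths are long, the entropy $\log\kappa_0$ stays below $\log\mu$.

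When $q_n(X_0)>0$, condition (b) gives $\tr B^n>0$, so $q_n(Y\times W)\ge q_n(W)$. By Krieger's theorem $X_0$ embeds in $Y\times W$. Let $\phi$ be the first coordinate. A block of $X_0$ is determined by a boundedly longer block of its image in $Y\times W$, which gives the bound. Composing with a power of $\sigma$ and passing to higher blocks puts $\phi$ in the stated form.
\end{proof}

We take the vertices $J$ of $G_0$ to be the blocks of $X_0$ of some length greater than $\ell$. An edge appends one symbol. Let $A_0$ be the matrix of $G_0$, and let $I(J)$ be the vertex of $H$ below $J$.

Let $f_n(J)$ count the paths $u$ of length $n$ such that $Ju$ contains $\alpha$ only as a suffix. Define $a_n(J)$ and $m_n(J)$ as before, from the paths $u$ of length $n$ with $Ju$ free. The recursions \eqref{eq:rec} still hold. A free path which has a sufficiently long free continuation has an infinite one. Therefore, for large $n$,
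\begin{equation}\label{eq:A0}
a_{n+1}(J)=\sum_{J'}A_0(J,J')a_n(J'),\qquad f_{n+1}(J)=\sum_{J'}A_0(J,J')f_n(J').
\end{equation}
So there is a right Perron vector $\varrho>0$ of $A_0$ such that, as $n\to\infty$,
\begin{equation}\label{eq:asym}
m_n(J)\sim\lambda_0^n\varrho_J,\qquad Rf_n(J)\sim(\lambda-\lambda_0)\lambda_0^{n-1}\varrho_J.
\end{equation}
Since $\lambda_0\ge\lambda_1>\rho$, expanding \eqref{eq:rec} as in Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:perp}
|a_n(J)^\perp|\le C\eps Rf_n(J)\quad\text{for all large }n.
\end{equation}

\section{Uniform fibre-mixing factor codes}

Let $L_0$ and $L$ be large integers, and put $L_1=L_0+L-1$. We define a graph $\hat G$ whose vertices are the types and the vertices of $G_0$. It has four kinds of \emph{arcs}, each with a length.
\begin{itemize}
\item Each return of type $s$ and length at most $L_1$ gives an arc of that length from $s$ to $s'$, for every type $s'$.
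\item Each free path of length $L_0$ which begins with a member of $\Gamma_s$ and ends with the block $J$ gives an arc of length $L_0$ from $s$ to $J$, called a \emph{start}.
\item Each edge of $G_0$ is an arc of length $1$.
\item Each path counted by $f_L(J)$ gives an arc of length $L$ from $J$ to $s'$, for every type $s'$. It is called an \emph{end}.
\end{itemize}

Subdividing the arcs according to their lengths gives an edge shift conjugate to $X$. To see this, mark in a point of $X$ the end of each occurrence of $\alpha$, and give the mark the type of the next $j$ edges. A gap of length at most $L_1$ between marks is an arc of the first kind. From a longer gap, finite or not, cut off the $L_0$ edges following a mark and the $L$ edges preceding a mark. If $L_0$ and $L$ are large, the blocks met in between extend freely in both directions, so they form a path of $G_0$. This procedure is local, and its inverse reads off the underlying paths.

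We will label each arc from $\mathsf p$ to $\mathsf q$ by a path of $H$ of the same length from $I(\mathsf p)$ to $I(\mathsf q)$. Such a path is called \emph{available} for the arc. The edges of $G_0$ are labelled by $\phi$. Any such labelling defines a code $\pi:X\to Y$.

\begin{proposition}\label{prop:label}
The parameters, the labels, and arrays $h_J$ at $I(J)$ can be chosen so that the following hold.
\begin{enumerate}
\item For every vertex $\mathsf p$ of $\hat G$, after extension to a common depth,
\[ h_{\mathsf p}=\sum_{\text{arcs }\gamma:\,\mathsf p\to\mathsf q}\operatorname{label}(\gamma)\cdot h_{\mathsf q}. \]
\item Every available label occurs among the starts from $s$ to $J$, among the ends from $J$ to $s'$, and among the arcs from $s$ to $s'$ of each length in $(\ell_1,L_1]$, for all $s,s',J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose $\ell$, $\phi$, $L_0$ and $L$ in this order.

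\emph{The shortest returns.} For each $n\le\ell_1$ and all types $s,s'$, distribute the available labels as evenly as possible over the $f_n(s)$ arcs of length $n$ from $s$ to $s'$. Each label is used at most $K(\lambda^{n-\ell}\beta^{-n}+1)$ times, and only lengths $n\ge\ell$ occur. For a type $s$ and $n\ge\ell_1$, let $x^{(n)}$ be the extension to depth $n$ of
\[ h_s-\sum\operatorname{label}(\gamma)\cdot h_{s'}, \]
the sum being over the arcs $\gamma:s\to s'$ just labelled. By \eqref{eq:rec}, $\Sigma x^{(n)}=a_{\ell_1}T^{n-\ell_1}$. By \eqref{eq:eta}, the extension of the subtracted sum has norm at most $K\mu^n(\ell_1\lambda^{-\ell}+\mu^{-\ell})$. So for large $\ell$, by \eqref{eq:eta} and Lemma~\ref{lem:types},
\begin{equation}\label{eq:xn}
x^{(n)}(w)=\mu^n\bigl(g(w)\omega+O(\eps R)\bigr),\qquad cR\le g(w)\le CR.
\end{equation}
Fix $\ell$ so large that \eqref{eq:xn} and Lemma~\ref{lem:count} hold, and that $\eps(\lambda_2/\beta)^{\ell_1}$ exceeds $1$ and the constant $K$ of Lemma~\ref{lem:fill}. Then fix $\phi$.

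\emph{The starts.} Let $\st(s,J)$ be the number of starts from $s$ to $J$. Each type has free paths of all lengths, and $A_0$ is primitive. So $\st(s,J)$ grows like $\lambda_0^{L_0}$, and $\lambda_0>\beta$. Fix $L_0$ so large that each available label can be used at least once and at most $C\,\st(s,J)\beta^{-L_0}$ times, and label the starts in this way. For large $n$,
\begin{equation}\label{eq:start}
a_{L_0+n}(s)=\sum_J\st(s,J)a_n(J),\qquad f_{L_0+n}(s)=\sum_J\st(s,J)f_n(J).
\end{equation}
In particular $f_n(s)$ and $m_n(s)$ are asymptotic to positive multiples of $\lambda_0^n$. Only $L$ remains to be chosen, and $o(\cdot)$ refers to $L\to\infty$.

\emph{The ends.} For a function $u$ on the rays from a vertex, let $\langle u\rangle$ be its integral for the measure giving the cylinder of $w$ the mass $\beta^{-|w|}r_{\ter(w)}$. If $u$ is locally constant and $n$ is large, define the array $[u]_n(w)=\mu^nu(w)\omega$. Then $[u]_n^+=[u]_{n+1}$ and $m(\Sigma[u]_n)=\lambda^n\langle u\rangle$. For fixed $u$, the vector $(\Sigma[u]_n)^\perp$ grows no faster than $\rho^n$.

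On families $(u_J)$ of bounded functions on the rays from $I(J)$, define
\[ (Su)_J(y)=\mu^{-1}\sum u_{J'}(\sigma y), \]
summing over the edges $J\to J'$ of $G_0$ above the first edge of $y$. By Lemma~\ref{lem:phi}, $\|S^n\|\to0$ exponentially. Also $\langle(Su)_J\rangle=\lambda^{-1}\sum_{J'}A_0(J,J')\langle u_{J'}\rangle$. Let $u^0_J$ be the constant $(1-\lambda_0/\lambda)\varrho_J/r_{I(J)}$. The series $\sum_nS^nu^0$ converges uniformly, and its $J$th member has integral $\varrho_J$. Truncating far enough and adding small constants, we get locally constant functions, independent of $L$, with
\[ \langle u_J\rangle=\varrho_J,\qquad u-Su\ge u^0/2. \]

Put $\chi=(\lambda_0/\lambda)^{L-1}$. By \eqref{eq:asym} and \eqref{eq:perp}, the vector $\chi\Sigma[u_J]_{L-1}$ differs from $a_{L-1}(J)$ by $O(\eps Rf_L(J))$ when $L$ is large. Lemma~\ref{lem:fill}(1) gives integer arrays $h_J$ of depth $L-1$ with
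\begin{equation}\label{eq:hJ}
\Sigma h_J=a_{L-1}(J),\qquad\|h_J-\chi[u_J]_{L-1}\|\le C\eps Rf_L(J)\beta^{-L}.
\end{equation}
Consider $x_J=h_J^+-\sum_{e:J\to J'}\phi(e)\cdot h_{J'}$. By \eqref{eq:rec} and \eqref{eq:A0}, $\Sigma x_J=f_L(J)a$. By \eqref{eq:A0}, \eqref{eq:asym} and \eqref{eq:hJ},
\[ x_J=\chi[u_J-(Su)_J]_L+O(\eps Rf_L(J)\beta^{-L}). \]
The coefficient of $\omega$ in the main term is at least $\chi\mu^Lu^0_J/2\ge cRf_L(J)\beta^{-L}$, which tends to infinity with $L$. As $\eps$ is small, Lemma~\ref{lem:fill}(2) applies. Give the label $w$ to $t(w,s')$ of the $f_L(J)$ ends from $J$ to $s'$. Then (1) holds at $J$, and (2) holds for the ends.

\emph{The other returns.} Fix a type $s$, and let $x^*=\sum\operatorname{label}(\gamma)\cdot h_J$, summed over the starts $\gamma:s\to J$. This array has depth $L_1$. By \eqref{eq:start}, \eqref{eq:hJ} and the bound on the multiplicities of the labels,
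\[ \Sigma x^*=a_{L_1},\qquad\|x^*-\chi[U]_{L_1}\|\le C\eps Rf_{L_1}\beta^{-L_1}. \]
Here $U(y)=\mu^{-L_0}\sum u_J(\sigma^{L_0}y)$, summed over the starts $s\to J$ whose label begins $y$. The function $U$ does not depend on $L$, and by \eqref{eq:asym} and \eqref{eq:start},
\begin{equation}\label{eq:U}
\chi\langle U\rangle=\chi\lambda^{-L_0}\sum_J\st(s,J)\varrho_J=(1+o(1))\lambda^{-L_1}m_{L_1}.
\end{equation}

We interpolate between $x^{(\ell_1)}$ and $x^*$. Put $\tau_n=\lambda^{\ell_1-n}m_n/m_{\ell_1}$ and
\[ \bar x_n=\begin{cases}\tau_nx^{(n)},&\ell_1\le n<L/2,\\(\tau_n-\tau_{L_1})x^{(n)}+\chi[U]_n,&L/2\le n\le L_1.\end{cases} \]
In the first range $m(\Sigma\bar x_n)=m_n$. In the second, \eqref{eq:U} gives $m(\Sigma\bar x_n)=m_n+o(\lambda_0^n)$, uniformly in $n$. By Lemma~\ref{lem:count},
\[ |(\Sigma x^{(n)})^\perp|\le C\eps Rf_{\ell_1}\rho^{n-\ell_1}\le C\eps Rf_n. \]
Since $0\le\tau_n\le1$, it follows that $|a_n-\Sigma\bar x_n|\le C\eps Rf_n$ throughout, for large $L$. So by Lemma~\ref{lem:fill}(1) there are integer arrays $x_n$, $\ell_1\le n\le L_1$, with
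\[ \Sigma x_n=a_n,\qquad\|x_n-\bar x_n\|\le C\eps Rf_n\beta^{-n}. \]
We may and do take $x_{\ell_1}=x^{(\ell_1)}$ and $x_{L_1}=x^*$.

For $\ell_1<n\le L_1$ we have $\Sigma(x_{n-1}^+-x_n)=f_na$. Also $\bar x_{n-1}^+-\bar x_n=(\tau_{n-1}-\tau_n)x^{(n)}$, except for an additional term $\tau_{L_1}x^{(n)}-\chi[U]_n$ at $n=\lceil L/2\rceil$. That term has order $(\lambda_0/\lambda)^L\mu^n$. It is therefore negligible against $f_n\beta^{-n}$, which has order $(\lambda_0/\lambda)^n\mu^n$. Hence
\[ x_{n-1}^+-x_n=(\tau_{n-1}-\tau_n)x^{(n)}+O(\eps Rf_n\beta^{-n}). \]
As $m_{\ell_1}\le\lambda^{\ell_1}m(h_s)\le C\lambda^{\ell_1}R$, we have
\[ \tau_{n-1}-\tau_n=\lambda^{\ell_1-n}Rf_n/m_{\ell_1}\ge cf_n\lambda^{-n}. \]
By \eqref{eq:xn}, each value of $x_{n-1}^+-x_n$ thus has the form $g'(\omega+O(\eps))$ with $g'\ge cRf_n\beta^{-n}$. Lemma~\ref{lem:fill}(2) applies again. It labels the arcs of length $n$ from $s$ so that (2) holds and their contribution to the sum in (1) is $x_{n-1}^+-x_n$. These contributions telescope, which proves (1) at $s$.
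\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)$\implies$(2)]
Let $\pi$ be the code given by Proposition~\ref{prop:label}. Every vertex of $H$ carries a type, and $(\ell_1,L_1]$ contains two consecutive integers. So by part (2) of the proposition, every sufficiently long path from $I(\mathsf p)$ to $I(\mathsf q)$ labels a path of $\hat G$ from $\mathsf p$ to $\mathsf q$. Such a path consists of an end if $\mathsf p$ is not a type, then returns, and then a start if $\mathsf q$ is not a type. In particular $\pi$ is onto. If $\pi(x)=\pi(x')$, we can leave $x$ at any of its visits to a vertex of $\hat G$, and join $x'$ at any sufficiently late visit, without changing the labels. Hence $\pi$ is fibre-mixing.

For an array $x$ of depth $n$, put $\hat x(y)=\mu^{-n}\eta_{\sigma^ny}(x(y|_{[1,n]}))$. This is a bounded function, and by \eqref{eq:eta} it does not change when $x$ is extended. Part (1) of the proposition becomes
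\begin{equation}\label{eq:harm}
\hat h_{\mathsf p}(y)=\sum\mu^{-|\gamma|}\hat h_{\mathsf q}(\sigma^{|\gamma|}y),
\end{equation}
summed over the arcs $\gamma:\mathsf p\to\mathsf q$ whose label begins $y$. For types we have $\hat h_s\ge cR$. On the vertices of $G_0$, equation \eqref{eq:harm} reads $\hat h=S\hat h+F$, where $F$ is the contribution of the ends. Every label occurs among the ends, so $F\ge cR\mu^{-L}$. Thus $\hat h=\sum_nS^nF\ge F$. So all the functions $\hat h_{\mathsf p}$ lie between two positive constants.

Iterating \eqref{eq:harm}, we see that a path $w$ of $H$ labels at most a constant times $\mu^{|w|}$ paths of $\hat G$. Arcs have bounded length, so the same holds in the subdivided graph. There the cylinder of a path of length $n$ has $\nu_X$-measure at most a constant times $\lambda^{-n}$. Hence $\pi\nu_X([w])$ is at most a constant times $\beta^{-|w|}$, which is comparable to $\nu_Y([w])$. So the invariant measure $\pi\nu_X$ is absolutely continuous with respect to the ergodic measure $\nu_Y$, and the two are equal.
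\end{proof}

For a full shift as the target, only the condition on $\mu$ survives.

\begin{corollary}\label{cor:full}
A mixing shift of finite type of entropy $\log\lambda$ has a uniform factor code onto the full $k$-shift if and only if $\lambda/k$ is an algebraic integer. If moreover $\lambda>k$, the code can be chosen fibre-mixing.
\end{corollary}

\begin{proof}
If $\lambda<k$ there is no factor code. Nor is $\lambda/k$ an algebraic integer, since all its conjugates have modulus less than $1$. The case $\lambda=k$ is the theorem of Marcus \cite{Mar}. Let $\lambda>k$. Necessity is part of Theorem~\ref{thm:main}.

Conversely, suppose that $\mu=\lambda/k$ satisfies $\mu^d=\sum_{i<d}c_i\mu^i$ with $c_i\in\Z$. Then $1/k=\sum_{i<d}c_ik^{d-i-1}\lambda^{i-d}$, so $\mu\in\Z[\lambda^{\pm1}]$. Take a right Perron vector $r$ of $A$ with entries in $\Q(\lambda)$. Let $\Lambda$ be the $\Z[\mu]$-module generated by its entries, and let $M$ be the matrix of $\mu$ on $\Lambda$. The map $z^nx\mapsto\lambda^{-n}xr$ sends $D(A)$ onto the $\Z[\lambda^{\pm1}]$-module generated by the entries of $r$. This module is $\bigcup_n\lambda^{-n}\Lambda\cong D(kM)$. So (3) holds with $D_1$ the kernel and $D_2=D(A)$.
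\end{proof}

Finally, the algebraic obstructions come from uniformity alone. Constant-class-to-one codes exist as soon as any code does.

\begin{proposition}\label{prop:mixing}
Let $\lambda>\beta$. There is a fibre-mixing factor code from $X$ onto $Y$ if and only if $\tr B^n=0$ implies $\tr A^n=0$.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency, take one type over each vertex of $H$, and any partition of the paths of some length $j$ from $v$ into nonempty sets $\Gamma_s$. Fix $\lambda_1\in(\beta,\lambda)$. The first paragraph of the proof of Lemma~\ref{lem:count} uses only a right Perron vector of $A$. For large $\ell$ it shows that each type has free paths of all lengths and that $\lambda_0\ge\lambda_1$. Lemma~\ref{lem:phi} uses only the condition on $\tr A^n$. So we can form $\hat G$ as before.

For large $L_0$ and $L$, the starts, the ends, and the returns of lengths $L_1-1$ and $L_1$ outnumber their available labels. Label them so that all these labels occur, and label the remaining returns arbitrarily. The first paragraph of the proof of (3)$\implies$(2) shows that the resulting code is onto and fibre-mixing.
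\end{proof}

\begin{thebibliography}{99}
\bibitem{AHJ} M. Allahbakhshi, S. Hong and U. Jung, \emph{Class-closing factor codes and constant-class-to-one factor codes from shifts of finite type}, arXiv:1501.02384.
\bibitem{AQ} M. Allahbakhshi and A. Quas, \emph{Class degree and relative maximal entropy}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\bibitem{Ash} J. Ashley, \emph{Resolving factor maps for shifts of finite type with equal entropy}, Ergodic Theory Dynam. Systems \textbf{11} (1991).
\bibitem{Boy83} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983).
\bibitem{Boy08} M. Boyle, \emph{Open problems in symbolic dynamics}, Contemp. Math. \textbf{469} (2008).
\bibitem{BP} M. Boyle and K. Petersen, \emph{Hidden Markov processes in the context of symbolic dynamics}, arXiv:0907.1858.
\bibitem{BT} M. Boyle and S. Tuncel, \emph{Infinite-to-one codes and Markov measures}, Trans. Amer. Math. Soc. \textbf{285} (1984), 657--684.
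\bibitem{Jun} U. Jung, \emph{On the existence of open and bi-continuing codes}, Trans. Amer. Math. Soc. \textbf{363} (2011).
\bibitem{KMT} B. Kitchens, B. Marcus and P. Trow, \emph{Eventual factor maps and compositions of closing maps}, Ergodic Theory Dynam. Systems \textbf{11} (1991).
\bibitem{Kri} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982).
\bibitem{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.
\bibitem{Mar} B. Marcus, \emph{Factors and extensions of full shifts}, Monatsh. Math. \textbf{88} (1979).
\bibitem{Pir} M. Piraino, \emph{Projections of Gibbs states for H\"older potentials}, arXiv:1709.07561.
\bibitem{Wal} P. Walters, \emph{Relative pressure, relative equilibrium states, compensation functions and many-to-one codes between subshifts}, Trans. Amer. Math. Soc. \textbf{296} (1986).
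\bibitem{Yoo} J. Yoo, \emph{On factor maps that send Markov measures to Gibbs measures}, J. Stat. Phys. \textbf{141} (2010).
\end{thebibliography}

\end{document}
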